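\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sP}{\mathscr{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\dist}{dist}

\title[Limit stability via harmonic functions]{Bridgeland stability and Gieseker stability:\\ Limit stability via harmonic functions}
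\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xu proved that on a smooth projective variety, Bridgeland (semi)stability along the tail of a suitable large volume ray is equivalent to Gieseker (semi)stability, with one threshold for each numerical class. We give a short proof of this theorem, valid in a sector of rays that contains Xu's.

Two ingredients are new. The least HN phase of an object is superharmonic in the complex volume parameter, so the minimum principle bounds the phases of a sheaf in terms of its dimension and regularity. Harnack's inequality then controls the Chern characters of its quotients in the Bridgeland heart.
\end{abstract}

\keywords{Bridgeland stability conditions; Gieseker stability; large volume limit; minimum principle; Harnack's inequality.}
\subjclass[2020]{Primary 14F08; Secondary 14F06, 31A05}

\maketitle
\tableofcontents

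\section{Introduction}

Every smooth complex projective variety carries stability conditions in the sense of Bridgeland \cite{Bri07}. Li \cite{Li26} proved this by descending Liu's stability conditions \cite{Liu21} from a power of an elliptic curve to projective space, and then restricting them to subvarieties. Xu \cite{Xu26} showed that the resulting family recovers Gieseker stability at large volume. The difficulty is that a destabilizing object may be a complex, and may change as the volume grows.

In this paper we give a simpler proof of Xu's theorem. It rests on the fact that Li's family on projective space is defined on the whole upper half-plane $\HH$, with central charge holomorphic in the parameter.

\subsection{Main theorem}
Let $\iota:X\hookrightarrow\PP^N$ be a smooth projective variety of dimension $n$, and let $H$ be the hyperplane class. For $z=re^{i\theta}$ with large imaginary part, let $\sigma_{r,\theta,X}$ be Li's stability condition, recalled in Theorem~\ref{thm:input}. Its central charge is
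\[
Z_{z,X}(E)=-\int_Xe^{-zH}\ch(E)\frac{\td(X)}{\iota^*\td(\PP^N)},
\]
and $\sA_{r,\theta,X}$ denotes its heart of objects with phases in $(0,1]$.

\begin{theorem}\label{thm:main}
Let $\theta\in(\pi-\pi/n,\pi)$ and $v\in K_{\mathrm{num}}(X)$. There exists $R=R(v,\theta)>0$ such that the following are equivalent for every $E\in\Db(X)$ of class $v$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item for all $r\geq R$, the object $E$ lies in $\sA_{r,\theta,X}$ and is $\sigma_{r,\theta,X}$-(semi)stable;
\item $E$ is a pure $H$-Gieseker (semi)stable sheaf.
\end{enumerate}
\end{theorem}

Since $n\leq N$, this contains \cite[Theorem 1.1]{Xu26}, which is the case $\theta\in(\pi-\pi/N,\pi)$.

We work with Li's stability conditions $\tau_z$, $z\in\HH$, on $\PP^N$. The first step is an explicit bound for the least Harder--Narasimhan (HN) phase of a sheaf. It requires neither purity nor large volume.

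\begin{theorem}\label{thm:phase}
Let $E$ be a nonzero $\rho$-regular sheaf on $\PP^N$ of dimension at most $d$. Then
\[
\phi^-_z(E)\geq 1-d+\frac d\pi\arg(z+\rho+N)\qquad\text{for all }z\in\HH.
\]
\end{theorem}

The left side is superharmonic and the right side is harmonic. So it is enough to compare them along the real axis, where the comparison is elementary.

Now let $B$ be a quotient of $E$ in the heart at $re^{i\theta}$. It inherits this bound on a disc of radius comparable to $r$. On that disc the harmonic function $\im\bigl(-Z_z(B)/(-z)^d\bigr)$ is therefore almost nonnegative. If $B$ destabilizes $E$, the function is also small at the centre, and Harnack's inequality bounds its coefficients. By restricting to hyperplanes we deduce that the negative cohomology sheaves of $B$ are small. Grothendieck's lemma and a second use of the Harnack estimate then show that $B$ is a quotient sheaf in a bounded family (Theorem~\ref{thm:coherent}). This reduces Theorem~\ref{thm:main} to a comparison of finitely many polynomials.

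\subsection{Related works}
For large volume limits on surfaces see \cite{Bri08,Bay09,LQ14}, and for threefolds see \cite{JM22}. The closest work is \cite{Xu26}, which contains the only earlier proof of the theorem known to us.

We use no result of \cite{Xu26}, but several of our ideas come from it. The plan of bounding a sheaf attached to the destabilizer by induction on dimension, applying Grothendieck's lemma, and identifying the destabilizer with that sheaf is Xu's. So are the truncation argument in Corollary~\ref{cor:heart}, the argument of Section~\ref{sec:easy}, and the bound on supports by mass in Lemma~\ref{lem:mass}. The simplifications are as follows.
\begin{itemize}[leftmargin=2em]
\item Xu bounds the phases of pure sheaves from both sides, using Fourier--Mukai transforms, finite projections, a flat degeneration and the open heart property \cite[\S6.1]{Xu26}. We need only a lower bound, and the minimum principle supplies it. It also gives the limit of hearts, which in \cite[\S\S3.1--3.2]{Xu26} requires a separate induction through Liu's construction.
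\item Xu deforms the coefficients of the central charge independently, with uniform support constants, to prove a coefficient estimate and a Hom-vanishing for objects of small mass \cite[Lemma 5.1, \S6.2]{Xu26}. Harnack's inequality replaces both, and no deformation of the given family is needed.
\item Xu's induction follows the coherent image of a subobject through restriction and a controlled enlargement \cite[Proposition 7.2, Lemma 7.3]{Xu26}. We follow the quotient, and the inductive step is one truncation of an HN filtration.
\end{itemize}
Rescaling by isogenies, used in Lemma~\ref{lem:disc}, appears in \cite{Li26,Xu26}. Cheng and Feyzbakhsh prove a sharper, explicit distance estimate \cite[\S2]{CF26}, and also compare phases under restriction to hyperplanes \cite[\S3]{CF26}. As in \cite{Xu26}, condition (a) concerns a whole tail of the ray; we do not claim that semistability at a single radius implies (b).

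\subsection{Conventions and Notations}
The ground field is $\mathbb C$, functors are derived, and sheaves are coherent. We assume $n\geq1$, the case of a point being trivial. Objects live on $\PP^N$ unless $X$ is mentioned. We write $\sH^q(T)$ for the cohomology sheaves of $T$, and $T^{<0}\to T$ for the standard truncation.

For $z\in\HH$ we take $\arg z\in(0,\pi)$ and put
\[
\psi_d(z)=1-d+\frac d\pi\arg z,\qquad\text{so that}\qquad -(-z)^d=|z|^de^{i\pi\psi_d(z)}.
\]
We fix $\theta\in(\pi-\pi/n,\pi)$ and set
\[
\phi_d=\psi_d(e^{i\theta}),\qquad \eta=\tfrac14\min\{1-\phi_1,\phi_n\}>0.
\]
Then $\phi_0=1$, and
\begin{equation}\label{eq:eta}
4\eta\leq\phi_d\leq\phi_{d-1}-4\eta\qquad(1\leq d\leq n).
\end{equation}
A real subscript $r$ stands for $z=re^{i\theta}$.

Estimates involving $O(\cdot)$ are asserted for $r\gg0$. Implied constants and thresholds may depend on $N,n,\theta$, and on the bounded family $\sB$ and the constant $K$ in the statement at hand. They never depend on the individual objects, which may vary with $r$.

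\subsection{Structure of the paper}
Section~\ref{sec:prelim} lists the results we quote. Section~\ref{sec:phase} proves Theorem~\ref{thm:phase} and identifies the limit of the hearts. Section~\ref{sec:easy} deduces that (a) implies (b). Section~\ref{sec:estimates} contains the mass and coefficient estimates, and Section~\ref{sec:hard} uses them to prove that (b) implies (a).

\subsection{AI disclosure}
This paper was written by an AI model.

\section{Preliminary}\label{sec:prelim}

\subsection{Stability conditions}
We use the language of \cite{Bri07}. Let $(Z,\sP)$ be a stability condition, and let $T\neq0$ have HN factors $T_j$. We write $\phi^\pm(T)$ for its extreme phases and $m(T)=\sum_j|Z(T_j)|$ for its mass, with $m(0)=0$. If $T$ lies in the heart $\sP((0,1])$, we put $\varphi(T)=\pi^{-1}\arg Z(T)\in(0,1]$. The space of stability conditions is topologized by the generalized metric
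\[
\dist(\sigma,\sigma')=\sup_{T\neq0}\max\Bigl\{|\phi^+_\sigma(T)-\phi^+_{\sigma'}(T)|,\ |\phi^-_\sigma(T)-\phi^-_{\sigma'}(T)|,\ \Bigl|\log\frac{m_\sigma(T)}{m_{\sigma'}(T)}\Bigr|\Bigr\}.
\]

For each interval $I$, the category $\sP(I)$ is closed under extensions. In the heart, passing to a nonzero quotient does not decrease $\phi^-$, and passing to a nonzero subobject does not increase $\phi^+$. Summing over HN factors gives, for $\psi\in\mathbb R$ and $0\leq s\leq\frac12$,
\begin{align}
\im\bigl(e^{-i\pi\psi}Z(T)\bigr)&\geq\sin(\pi s)\,m(T)&&\text{if }T\in\sP([\psi+s,\psi+1-s]),\label{eq:sine1}\\
\im\bigl(e^{-i\pi\psi}Z(T)\bigr)&\geq-\pi s\,m(T)&&\text{if }T\in\sP([\psi-s,\psi+1]).\label{eq:sine2}
\end{align}
Mass is subadditive: $m(T)\leq m(T')+m(T'')$ for every distinguished triangle $T'\to T\to T''$ \cite[Proposition 3.3]{Ike21}.

\subsection{Stability conditions on projective varieties}
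Let $C$ be an elliptic curve and let $\Theta=\sum_j\mathrm{pr}_j^*[0]$ on $C^N$. Let $g:C^N\to\mathrm{Sym}^N(C/{\pm1})=\PP^N$ be the quotient map. It is finite and flat, and $g^*\cO(1)=\cO(2\Theta)$.

\begin{theorem}\label{thm:input}
There is a continuous family of numerical stability conditions $\sigma_z$, $z\in\HH$, on $C^N$, with central charges $-\int e^{-z\Theta}\ch$ and the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Skyscraper sheaves are stable of phase $1$, and line bundles are stable.
\item The extreme phases and mass of $T$ for $\sigma_{z+1}$ equal those of $T(-\Theta)$ for $\sigma_z$. For an integer $k\geq1$, those of $T$ for $\sigma_{k^2z}$ equal those of $[k]_*T$ for $\sigma_z$, where $[k]$ is multiplication by $k$.
\item For every $z\in\HH$, a stability condition $\tau_z=(Z_z,\sP_z)$ on $\PP^N$ is defined by
\[
Z_z(T)=-\int_{\PP^N}e^{-zH}\ch(T),\qquad\sP_z(\phi)=\{T:g^*T\in\sP_{\sigma_{2z}}(\phi)\}.
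\]
\item For $z=re^{i\theta}$ with $\im z$ sufficiently large, the charge $Z_z\circ\iota_*$ and the slices $\{E:\iota_*E\in\sP_z(\phi)\}$ define a stability condition $\sigma_{r,\theta,X}$ on $X$.
\end{enumerate}
\end{theorem}

The family is constructed in \cite[Theorem 5.9]{Liu21} and \cite[Theorem 4.5]{LMPSZ25}, and extended to real parameters in \cite[Proposition 4.5]{LLL26}. Stability in (1) is \cite[Corollaries 2.15 and 2.16]{FLZ22}. Part (2) is proved in \cite[\S5]{Li26} for rational parameters, and follows for all $z$ by continuity. Parts (3) and (4) are \cite[Theorems 6.3 and 6.5]{Li26} and \cite[Theorems 5.6 and 6.2]{LLL26}.

Put $\sA_z=\sP_z((0,1])$. The functors $g^*$ and $\iota_*$ kill no nonzero object, so they carry HN filtrations to HN filtrations. Hence $E\in\sA_{r,\theta,X}$ if and only if $\iota_*E\in\sA_r$, and
\begin{equation}\label{eq:descent}
\dist(\tau_z,\tau_w)\leq\dist(\sigma_{2z},\sigma_{2w}),\qquad
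\phi^\pm_z(T(-k))=\phi^\pm_{z+k}(T),\qquad m_z(T(-k))=m_{z+k}(T).
\end{equation}

\subsection{Gieseker stability}
Set $b_j(T)=\frac1{j!}\int H^j\ch_{N-j}(T)$. Then
\begin{equation}\label{eq:charge}
Z_z(T)=-\sum_{j=0}^Nb_j(T)(-z)^j,\qquad Z_r(T)=\sum_{j=0}^Nb_j(T)r^je^{i\pi\phi_j}.
\end{equation}
By Riemann--Roch, the polynomials $\chi(\xi(t))$ and $\sum_jb_j(\xi)t^j$ have the same leading term for every $\xi\in K_0(\PP^N)_{\mathbb Q}$. In particular, a sheaf of dimension $d$ has $b_d>0$, and $b_j=0$ for $j>d$.

A nonzero sheaf $E$ of dimension $d$ is \emph{Gieseker semistable} if every subsheaf $0\neq F\subsetneq E$ satisfies
\[
\delta_{F,E}(t):=b_d(E)\chi(F(t))-b_d(F)\chi(E(t))\leq0\qquad(t\gg0).
\]
It is \emph{Gieseker stable} if the inequality is always strict. A subsheaf of smaller dimension violates the inequality, so this is the usual definition, purity included \cite[\S1.2]{HL10}. A sheaf on $X$ is $H$-Gieseker (semi)stable exactly when its pushforward to $\PP^N$ is.

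We need three classical facts about bounded families of sheaves.
\begin{enumerate}[label=(B\arabic*)]
\item A bounded family has finitely many Hilbert polynomials and bounded regularity \cite[Lemma 1.7.6]{HL10}. Kernels and cokernels of maps between members of bounded families form bounded families \cite[Proposition 1.2]{Gro61}.
\item (Grothendieck's lemma.) Given a bounded family of sheaves of dimension at most $d$, the pure $d$-dimensional quotients of its members with $b_{d-1}$ below a fixed constant form a bounded family \cite[Lemma 1.7.9]{HL10}.
\item The Gieseker semistable sheaves with a fixed Hilbert polynomial form a bounded family \cite[Theorem 1.1]{Sim94}.
\end{enumerate}
Also, a $\rho$-regular sheaf $E$ has a finite resolution by sums of line bundles $\cO(k)$ with $k\geq-\rho-N$. Indeed, the module $\bigoplus_{k\geq\rho}H^0(E(k))$ has a linear resolution \cite{EG84}, whose length is at most $N$ because the module has positive depth.

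For a sheaf $F$, define the multiplicity $e_k(F)=k!\,b_k(F)\in\mathbb Z_{\geq0}$ if $\dim F\leq k$, and put $e_k(F)=\infty$ otherwise. It is additive in short exact sequences. For a hypersurface $D$ of degree $a$, put $T|_D=T\otimes\cO_D\in\Db(\PP^N)$, so that there is a triangle
\begin{equation}\label{eq:triangle}
T\longrightarrow T|_D\longrightarrow T(-a)[1].
\end{equation}
Call $D$ \emph{general for $T$} if it contains no associated point of any $\sH^q(T)$. In that case
\begin{equation}\label{eq:general}
\sH^q(T|_D)=\sH^q(T)|_D,\qquad e_{k-1}\bigl(\sH^q(T|_D)\bigr)=a\,e_k\bigl(\sH^q(T)\bigr)\quad(k\geq1).
\end{equation}

\section{Phase estimate and limit of hearts}\label{sec:phase}

\subsection{The minimum principle}
The first lemma is standard; compare \cite[Lemma 10.1]{Bri08} and \cite[\S4]{LLL26}.

\begin{lemma}\label{lem:basic}
Let $z\in\HH$.
\begin{enumerate}[label=\textup{(\arabic*)}]
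\item Suppose all $\sH^q(T)$ have finite length. Then the nonzero $\sH^q(T)[-q]$ are the HN factors of $T$, with phases $1-q$, and $m_z(T)$ is the sum of the lengths.
\item Objects of $\sP_z(>0)$ have no cohomology in positive degrees. Every sheaf lies in $\sP_z(\leq1)$.
\item The line bundle $\cO(k)$ is semistable of phase $\psi_N(z-k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Theorem~\ref{thm:input}, a sheaf of finite length lies in $\sP_z(1)$. Its charge is minus its length.

(2) If $q$ is the top degree in which $T$ has cohomology, then $T$ has a nonzero map to some $\cO_x[-q]$, so $\phi^-_z(T)\leq1-q$. This proves the first claim. Objects of $\sP_z(>1)$ thus have cohomology only in negative degrees, and have no nonzero maps to sheaves.

(3) Semistability follows from Theorem~\ref{thm:input}. As $Z_z(\cO(k))=-(k-z)^N/N!$, the phase is $\psi_N(z-k)+2s$ for an integer $s$, which is independent of $z$ by continuity. The phase lies in $[1-N,1]$, because $\Hom(\cO(k),\cO_x)$ and $\Hom(\cO_x,\cO(k)[N])$ are nonzero. Since $\psi_N$ takes every value in $(1-N,1)$, we get $s=0$.
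\end{proof}

\begin{lemma}\label{lem:superharmonic}
For every nonzero object $E$, the continuous function $z\mapsto\phi^-_z(E)$ is superharmonic on $\HH$.
\end{lemma}
\begin{proof}
Fix $z_0$, and take the triangle $E'\to E\to T$ in which $T$ is the last HN factor at $z_0$. For $z$ near $z_0$, all phases of $E'[1]$ exceed $\phi^-_z(E)$. The triangle $E\to T\to E'[1]$ then gives $\phi^-_z(T)\geq\phi^-_z(E)$.

Near $z_0$ the phases of $T$ stay in a fixed interval of length less than $1$. So the holomorphic function $Z_z(T)$ does not vanish there, and $\pi^{-1}\arg Z_z(T)$ has a harmonic branch $h(z)\in[\phi^-_z(T),\phi^+_z(T)]$. Thus $\phi^-_z(E)\leq h(z)$, with equality at $z_0$. The mean of $\phi^-_z(E)$ over any small circle about $z_0$ is therefore at most $h(z_0)=\phi^-_{z_0}(E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
Put $a=\rho+N$. We start with two crude bounds:
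\begin{equation}\label{eq:crude}
\phi^-_z(E)\geq\psi_N(z+a),\qquad\phi^-_z(E)\geq1-d.
\end{equation}
The first follows from Lemma~\ref{lem:basic}(3), since $E$ is an iterated extension of objects $\cO(k)[j]$ with $k\geq-a$ and $j\geq0$. We prove the second by induction on $d$, the case $d=0$ being Lemma~\ref{lem:basic}(1). Let $d\geq1$. By the first bound, applied to $E(k)$, we can choose $k>0$ with $\phi^-_z(E(k))\geq0$. For $D$ of degree $k$ and general for $E$, there is a triangle
\[
E(k)|_D[-1]\longrightarrow E\longrightarrow E(k).
\]
The sheaf $E(k)|_D$ has dimension at most $d-1$, so both outer terms lie in $\sP_z(\geq1-d)$. This proves \eqref{eq:crude}.

The function $f(z)=\phi^-_z(E)-\psi_d(z+a)$ is superharmonic and bounded below. Let $z$ tend to a real number $t\neq-a$. If $t<-a$, then $\psi_N(z+a)$ and $\psi_d(z+a)$ both tend to $1$. If $t>-a$, then $\psi_d(z+a)$ tends to $1-d$. In either case \eqref{eq:crude} gives $\liminf f(z)\geq0$.

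The remaining boundary points are $-a$ and $\infty$. At both of them, the nonnegative harmonic function $p(z)=\log\bigl(|z+a+i|^2/|z+a|\bigr)$ tends to $+\infty$. The minimum principle therefore gives $f+sp\geq0$ on $\HH$ for every $s>0$. Letting $s\to0$ gives $f\geq0$.
\end{proof}

\subsection{Coherent sheaves as the limiting heart}
Let $\sB$ be a bounded family of sheaves of dimension at most $d$. By (B1), one regularity $\rho$ works for all its members. Since $\psi_d(ru+a)=\psi_d(u+a/r)$, Theorem~\ref{thm:phase} gives
\begin{equation}\label{eq:lower}
\phi^-_{ru}(E)\geq\psi_d(u)-O(1/r)\qquad(0\neq E\in\sB),
\end{equation}
uniformly for $u$ in any fixed compact subset of $\HH$.

\begin{corollary}\label{cor:heart}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item A bounded family of sheaves of dimension at most $n$ is contained in $\sA_r$ for $r\gg0$.
\item If $E\in\Db(X)$ lies in $\sA_{r,\theta,X}$ for all large $r$, then $E$ is a sheaf.
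\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) follows from \eqref{eq:lower}, the inequality $\phi_n>0$ and Lemma~\ref{lem:basic}(2). In (2), the object $T=\iota_*E$ has no positive cohomology, by the same lemma. Applying (1) to its cohomology sheaves shows that $T^{<0}\in\sP_r(>1)$ for large $r$. So the map $T^{<0}\to T$ vanishes, which forces $T^{<0}=0$.
\end{proof}

\section{Limit implies Gieseker}\label{sec:easy}

This section follows \cite[\S4]{Xu26}.

\begin{lemma}\label{lem:compare}
Let $\sB$ be a bounded family of nonzero sheaves of dimension at most $n$. For $r\gg0$ and all $F,E\in\sB$ with $\dim F\leq\dim E$, the sign of $\varphi_r(F)-\varphi_r(E)$ (positive, zero or negative) is the sign of $\delta_{F,E}(t)$ for $t\gg0$.
\end{lemma}
\begin{proof}
Let $d=\dim E$ and $\xi=b_d(E)[F]-b_d(F)[E]$. Then $\delta_{F,E}(t)=\chi(\xi(t))$, and $b_j(\xi)=0$ for $j\geq d$. Both sheaves lie in $\sA_r$ for $r\gg0$, so $\varphi_r(F)-\varphi_r(E)$ has the sign of
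\[
b_d(E)\im\bigl(Z_r(F)\overline{Z_r(E)}\bigr)=\im\bigl(Z_r(\xi)\overline{Z_r(E)}\bigr).
\]
This vanishes if $\delta_{F,E}=0$. Otherwise $\delta_{F,E}$ has leading term $b_k(\xi)t^k$ with $k<d$. By \eqref{eq:charge}, the right side is then a polynomial in $r$ with leading term
\[
b_k(\xi)\,b_d(E)\sin\bigl(\pi(\phi_k-\phi_d)\bigr)r^{k+d},
\]
and the sine is positive because $0<\phi_k-\phi_d<1$. By (B1), only finitely many such polynomials occur.
\end{proof}

\begin{proposition}\label{prop:easy}
Suppose that $E\in\Db(X)$ lies in $\sA_{r,\theta,X}$ and is $\sigma_{r,\theta,X}$-(semi)stable for all large $r$. Then $E$ is a pure $H$-Gieseker (semi)stable sheaf.
\end{proposition}
\begin{proof}
By Corollary~\ref{cor:heart}(2), $E$ is a sheaf. Fix a subsheaf $0\neq F\subsetneq E$. By Corollary~\ref{cor:heart}(1), the sheaves $F$, $E$ and $E/F$ lie in $\sA_{r,\theta,X}$ for large $r$, so $F$ is a proper subobject of $E$ there. Hence $\varphi_r(\iota_*F)\leq\varphi_r(\iota_*E)$, strictly in the stable case. Lemma~\ref{lem:compare} turns this into the Gieseker inequality for $F$.
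\end{proof}

\section{Control of mass, support and coefficients}\label{sec:estimates}

\subsection{Mass and support}

\begin{lemma}\label{lem:disc}
There is a closed disc $\Delta=\{u:|u-e^{i\theta}|\leq\varepsilon\}\subset\HH$, with $\varepsilon>0$, such that
\[
\dist(\tau_{ru},\tau_r)\leq\eta,\qquad|\psi_d(u)-\phi_d|\leq\eta\qquad(u\in\Delta,\ r\geq1,\ 0\leq d\leq n).
\]
\end{lemma}
\begin{proof}
Write $r=k^2s$ with $k$ a positive integer and $s\in[1,4]$. By \eqref{eq:descent} and Theorem~\ref{thm:input}(2),
\[
\dist(\tau_{ru},\tau_r)\leq\dist(\sigma_{2ru},\sigma_{2re^{i\theta}})\leq\dist(\sigma_{2su},\sigma_{2se^{i\theta}}).
\]
By continuity and compactness of $[1,4]$, the right side tends to $0$ uniformly in $s$ as $u\to e^{i\theta}$. The second inequality follows from continuity of $\psi_d$.
\end{proof}

Since $e^\eta<2$, the lemma and \eqref{eq:descent} give, for $T\neq0$ and $r\geq1$,
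\begin{equation}\label{eq:twist}
|\phi^\pm_r(T(-k))-\phi^\pm_r(T)|\leq\eta,\qquad m_r(T(-k))\leq2m_r(T)\qquad(0\leq k\leq\varepsilon r).
\end{equation}
The next lemma is the analogue on $\PP^N$ of \cite[Theorem 5.3, Corollary 5.4]{Xu26}.

\begin{lemma}\label{lem:mass}
Fix $K>0$ and $0\leq j\leq N$. If $m_r(T)\leq Kr^j$, then $\sum_qe_j(\sH^q(T))=O(1)$. In particular, for $r\gg0$, all $\sH^q(T)$ have dimension at most $j$.
\end{lemma}
\begin{proof}
Assume $T\neq0$. Let $k$ be the largest dimension of a cohomology sheaf of $T$, and put $a=\lfloor\varepsilon r/N\rfloor$. Restrict $T$ successively to $k$ general hypersurfaces of degree $a$, and call the result $T'$. By \eqref{eq:general}, $\sH^q(T')$ has finite length $a^ke_k(\sH^q(T))$. By \eqref{eq:triangle}, $T'$ is an iterated extension of $2^k$ objects $T(-sa)[s]$ with $0\leq s\leq k$. Lemma~\ref{lem:basic}(1), subadditivity of mass and \eqref{eq:twist} give
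\[
a^k\sum_qe_k(\sH^q(T))=m_r(T')\leq2^{k+1}m_r(T)\leq2^{N+1}Kr^j.
\]
The sum is a positive integer, so $k\leq j$ for $r\gg0$. If $k=j$, this is the required bound. If $k<j$, all $e_j(\sH^q(T))$ vanish.
\end{proof}

\subsection{Coefficient estimates}
For $1\leq d\leq n$, define two quantities depending on $r$:
\[
\ell_d(T)=\im\bigl(e^{-i\pi\phi_d}Z_r(T)\bigr),\qquad\|T\|_d=\sum_{j\neq d}r^j|b_j(T)|.
\]
By \eqref{eq:charge}, $|\ell_d(T)|\leq\|T\|_d$. Harnack's inequality gives a converse for quotients of sheaves. A \emph{$d$-low quotient} of $E\in\sA_r$ is a quotient in $\sA_r$, possibly zero, that lies in $\sP_r(\leq\phi_d+\eta)$.

\begin{proposition}\label{prop:harnack}
Let $\sB$ be a bounded family of sheaves of dimension at most $d$, where $1\leq d\leq n$. There is $c>0$ such that, for $r\gg0$, every $d$-low quotient $B$ of a member of $\sB$ satisfies
\begin{gather}
\sin(\pi\eta)\,m_r(B)\leq\im Z_r(B)=O(r^d),\label{eq:massB}\\
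c\,\|B\|_d\leq\ell_d(B)+O\bigl(m_r(B)/r\bigr).\label{eq:harnack}
\end{gather}
\end{proposition}
\begin{proof}
Let $0\to A\to E\to B\to0$ be exact in $\sA_r$, with $E\in\sB$. By \eqref{eq:lower} and \eqref{eq:eta}, the phases of $B$ lie in $[\phi_d-O(1/r),\phi_d+\eta]\subset[\eta,1-\eta]$. Also $\im Z_r(B)\leq\im Z_r(E)=O(r^d)$. So \eqref{eq:sine1} gives \eqref{eq:massB}.

Let $u\in\Delta$. By Lemma~\ref{lem:disc}, the $\tau_{ru}$-phases of $A[1]$ exceed $1-\eta\geq\psi_d(u)$, and those of $B$ are at most $\phi_d+2\eta\leq\psi_d(u)+1$. The triangle $E\to B\to A[1]$ and \eqref{eq:lower} therefore give
\[
B\in\sP_{ru}\bigl([\psi_d(u)-O(1/r),\ \psi_d(u)+1]\bigr).
\]
Consider the function
\[
h(u)=|u|^{-d}\im\bigl(e^{-i\pi\psi_d(u)}Z_{ru}(B)\bigr)=\sum_{j\neq d}r^jb_j(B)\im\bigl((-u)^{j-d}\bigr).
\]
It is harmonic, and $h(e^{i\theta})=\ell_d(B)$. By \eqref{eq:sine2} and $m_{ru}(B)\leq2m_r(B)$, we have $h\geq-\kappa$ on $\Delta$ for some $\kappa\geq0$ with $\kappa=O(m_r(B)/r)$. On the concentric disc $\Delta'$ of half the radius, Harnack's inequality gives $0\leq h+\kappa\leq3(\ell_d(B)+\kappa)$. Hence
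\[
\sup_{\Delta'}|h|\leq3\ell_d(B)+4\kappa.
\]
The functions $\im((-u)^{j-d})$ with $j\neq d$ are linearly independent on $\Delta'$, because a real-valued holomorphic function is constant. By equivalence of norms on their span, $\sup_{\Delta'}|h|\geq3c\|B\|_d$ for some $c>0$ depending only on $\Delta'$, $d$ and $N$. This proves \eqref{eq:harnack}.
\end{proof}

\begin{corollary}\label{cor:narrow}
Let $\sB$ be as in Proposition~\ref{prop:harnack} and fix $K>0$. Let $B\in\sP_r(\leq\phi_d+K/r)$ be a quotient in $\sA_r$ of a member of $\sB$. Then $\|B\|_d=O(r^{d-1})$. Moreover, for $r\gg0$, if $b_d(B)=0$ then $B=0$.
\end{corollary}
\begin{proof}
For $r\gg0$ the quotient is $d$-low. By \eqref{eq:lower}, all its phases are $\phi_d+O(1/r)$, so $\ell_d(B)=O(m_r(B)/r)$. Proposition~\ref{prop:harnack} gives $\|B\|_d=O(m_r(B)/r)=O(r^{d-1})$. If $b_d(B)=0$, then
\[
\sin(\pi\eta)\,m_r(B)\leq|Z_r(B)|\leq\|B\|_d=O\bigl(m_r(B)/r\bigr),
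\]
which forces $m_r(B)=0$ for $r\gg0$.
\end{proof}

\section{Gieseker implies Limit}\label{sec:hard}

The goal is to show that every quotient that could destabilize a sheaf is itself a sheaf.

\begin{theorem}\label{thm:coherent}
Let $\sB$ be a bounded family of sheaves of dimension at most $d$, where $1\leq d\leq n$, and fix $K>0$. For $r\gg0$, every exact sequence
\[
0\longrightarrow A\longrightarrow E\longrightarrow B\longrightarrow0
\]
in $\sA_r$ with $E\in\sB$ and $B\in\sP_r(\leq\phi_d+K/r)$ is an exact sequence of sheaves. The sheaves $A$ and $B$ belong to a bounded family independent of $r$.
\end{theorem}

We first bound the negative cohomology of $B$, under a weaker hypothesis that is suited to induction.

\begin{proposition}\label{prop:negative}
Let $\sB$, $d$ and $K$ be as in Theorem~\ref{thm:coherent}. If $B$ is a $d$-low quotient of a member of $\sB$ and $\ell_d(B)\leq Kr^{d-1}$, then
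\[
\sum_{q<0}e_{d-1}\bigl(\sH^q(B)\bigr)=O(1).
\]
\end{proposition}
\begin{proof}
We use induction on $d$. Let $0\to A\to E\to B\to0$ be exact in $\sA_r$, with $E\in\sB$. Proposition~\ref{prop:harnack} and the inequality $r^d|b_d(B)|\leq m_r(B)+\|B\|_d$ give
\begin{equation}\label{eq:bounds}
m_r(B)=O(r^d),\qquad\|B\|_d=O(r^{d-1}),\qquad b_d(B)=O(1).
\end{equation}
Choose a hyperplane $D$ general for $E$ and $B$. By \eqref{eq:triangle}, \eqref{eq:twist} and the inequality $\phi_d+2\eta\leq\phi_{d-1}-\eta$,
\begin{equation}\label{eq:restricted}
A|_D\in\sP_r(>0),\qquad B|_D\in\sP_r\bigl((0,\ \phi_{d-1}+1-\eta]\bigr).
\end{equation}

\smallskip\noindent\textbf{Case $d=1$.}
By Lemma~\ref{lem:mass}, all $\sH^q(B)$ have dimension at most $1$, so $B|_D$ has cohomology of finite length. Its phases are less than $2$, so Lemma~\ref{lem:basic}(1) gives $\sH^q(B|_D)=0$ for $q<0$. By \eqref{eq:general}, $\sH^q(B)$ has finite length for $q<0$. Thus $B^{<0}\in\sP_r(\geq2)$. The map $B^{<0}\to B$ must vanish, and so $B^{<0}=0$.

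\smallskip\noindent\textbf{Case $d>1$.}
Cut the HN filtration of $B|_D$ at the phase $\phi_{d-1}+\eta<1$. This gives a triangle $U\to B|_D\to B'$ with
\[
U\in\sP_r\bigl((\phi_{d-1}+\eta,\ \phi_{d-1}+1-\eta]\bigr),\qquad B'\in\sP_r\bigl((0,\ \phi_{d-1}+\eta]\bigr).
\]
The restrictions of members of $\sB$ to hyperplanes general for them form a bounded family $\sB'$ of sheaves of dimension at most $d-1$, by (B1). In particular $E|_D\in\sA_r$ for $r\gg0$. The cone of the composite $E|_D\to B|_D\to B'$ is an extension of $U[1]$ by $A|_D[1]$, so it lies in $\sP_r(>1)$. The composite is therefore an epimorphism in $\sA_r$, and $B'$ is a $(d-1)$-low quotient of $E|_D$.

For $z=re^{i\theta}$, formulas \eqref{eq:charge} and \eqref{eq:bounds} give
\[
Z_r(B|_D)=-\sum_jb_j(B)\bigl((-z)^j-(-z-1)^j\bigr)=d\,b_d(B)\,r^{d-1}e^{i\pi\phi_{d-1}}+O(r^{d-2}),
\]
since the terms with $j\neq d$ contribute $O(\|B\|_d/r)$. Consequently
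\[
\ell_{d-1}(U)+\ell_{d-1}(B')=O(r^{d-2}).
\]
Each summand has a lower bound. By \eqref{eq:sine1}, and by Proposition~\ref{prop:harnack} applied to $\sB'$,
\[
\ell_{d-1}(U)\geq\sin(\pi\eta)\,m_r(U)\geq0,\qquad\ell_{d-1}(B')\geq-O(r^{d-2}).
\]
Hence $m_r(U)=O(r^{d-2})$ and $\ell_{d-1}(B')=O(r^{d-2})$. So Lemma~\ref{lem:mass} applies to $U$, and the induction hypothesis applies to $B'$. By \eqref{eq:general} and the long exact cohomology sequence,
\[
\sum_{q<0}e_{d-1}\bigl(\sH^q(B)\bigr)\leq\sum_{q<0}e_{d-2}\bigl(\sH^q(U)\bigr)+\sum_{q<0}e_{d-2}\bigl(\sH^q(B')\bigr)=O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coherent}]
Corollary~\ref{cor:narrow} gives $|\ell_d(B)|\leq\|B\|_d=O(r^{d-1})$. Thus $b_{d-1}(B)=O(1)$, and Proposition~\ref{prop:negative} applies: the negative cohomology sheaves of $B$ have dimension less than $d$ and bounded total $b_{d-1}$. By Lemma~\ref{lem:basic}(2), $A$ and $B$ have no positive cohomology. So $E\to\sH^0(B)$ is a surjection of sheaves, and
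\[
b_d(\sH^0(B))=b_d(B),\qquad b_{d-1}(\sH^0(B))=O(1).
\]

Let $Q$ be the quotient of $\sH^0(B)$ by its largest subsheaf of dimension less than $d$, and let $S$ be the kernel of the sheaf map $E\to Q$. Then $Q$ is zero or pure of dimension $d$, with
\[
b_d(Q)=b_d(B),\qquad b_{d-1}(Q)\leq b_{d-1}(\sH^0(B)).
\]
By (B2) and (B1), the sheaves $Q$ and $S$ arising from all such sequences, at all radii beyond the threshold reached so far, form one bounded family. Fix this family. After raising the threshold, Corollary~\ref{cor:heart}(1) shows that $0\to S\to E\to Q\to0$ is exact in $\sA_r$.

The map $E\to Q$ factors through $B$, so $A\subset S$ in $\sA_r$. Put
\[
W=S/A\cong\ker(B\to Q),
\]
both taken in $\sA_r$. Then $b_d(W)=0$, and $W\in\sP_r(\leq\phi_d+K/r)$ because $W\subset B$. Since $W$ is a quotient of $S$, Corollary~\ref{cor:narrow}, applied to the family just fixed, gives $W=0$ for $r\gg0$. Hence $A=S$ and $B=Q$.
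\end{proof}

\begin{theorem}[Uniform comparison on $\PP^N$]\label{thm:PN}
Let $\sB$ be a bounded family of Gieseker semistable sheaves of dimension $d$, where $0\leq d\leq n$. For $r\gg0$, every $E\in\sB$ lies in $\sA_r$ and is $\tau_r$-semistable, and it is $\tau_r$-stable if it is Gieseker stable.
\end{theorem}
\begin{proof}
Membership in $\sA_r$ is Corollary~\ref{cor:heart}(1). Suppose first that $d\geq1$ and that $E$ is not $\tau_r$-stable. Choose an exact sequence $0\to A\to E\to B\to0$ of nonzero objects of $\sA_r$ as follows. If $E$ is not $\tau_r$-semistable, let $B$ be its last HN factor, so that $\varphi_r(A)>\varphi_r(E)$. Otherwise, take $A$ and $B$ semistable of the same phase as $E$. In both cases \eqref{eq:charge} gives
\[
\phi^+_r(B)\leq\varphi_r(E)=\phi_d+O(1/r).
\]
By Theorem~\ref{thm:coherent}, for $r\gg0$ the object $A$ is a nonzero proper subsheaf of $E$ in a fixed bounded family. Apply Lemma~\ref{lem:compare} to the union of that family, without its zero member, and $\sB$. In the first case $\delta_{A,E}(t)>0$ for $t\gg0$, which contradicts Gieseker semistability. In the second case $\delta_{A,E}=0$, so $E$ is not Gieseker stable.

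If $d=0$, then $E\in\sP_r(1)$ by Lemma~\ref{lem:basic}(1), and $E$ is Gieseker stable only if $E=\cO_x$ for a point $x$. Let $0\to A\to\cO_x\to B\to0$ be exact in $\sP_r(1)$, so that $m_r(A)+m_r(B)=1$. For $r\gg0$, Lemma~\ref{lem:mass} shows that $A$ and $B$ have cohomology of finite length. Their masses are then integers, so one of them vanishes. Thus $\cO_x$ is stable.
\end{proof}

\subsection{Passage to a smooth projective variety}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sB$ consist of the sheaves $\iota_*E$, where $E$ is $H$-Gieseker semistable of class $v$. They share a Hilbert polynomial, so $\sB$ is bounded by (B3). Choose $R$ such that, for all $r\geq R$, the stability condition $\sigma_{r,\theta,X}$ is defined and the conclusion of Theorem~\ref{thm:PN} holds for $\sB$.

Assume (b) and let $r\geq R$. Then $\iota_*E\in\sP_r(\phi)$ for some $\phi\in(0,1]$, which by definition means that $E$ is $\sigma_{r,\theta,X}$-semistable of phase $\phi$. If $E$ is Gieseker stable, then $\iota_*E$ is simple in $\sP_r(\phi)$. A short exact sequence of nonzero objects of phase $\phi$ on $X$ pushes forward to such a sequence on $\PP^N$, so $E$ is simple as well. This proves (a). Conversely, (a) implies (b) by Proposition~\ref{prop:easy}.
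\end{proof}

\end{document}
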